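\documentclass[11pt]{amsart}
\usepackage{amssymb,url}
\numberwithin{subsection}{section}
\numberwithin{equation}{subsection}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}

\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cK{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\cO{\mathcal{O}}
\newcommand\ocM{\overline{\mathcal{M}}}
\newcommand\ocN{\overline{\mathcal{N}}}
\newcommand\uB{\underline{B}}
\newcommand\uG{\underline{G}}
\newcommand\uK{\underline{K}}
\newcommand\uT{\underline{T}}
\newcommand\uY{\underline{Y}}
\newcommand\CC{\mathbb{C}}
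\newcommand\NN{\mathbb{N}}
\newcommand\PP{\mathbb{P}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\bfc{\mathbf{c}}
\newcommand\bx{\mathbf{x}}
\newcommand\by{\mathbf{y}}
\newcommand\fm{\mathfrak{m}}
\newcommand\gp{\mathrm{gp}}
\newcommand\can{\mathrm{can}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}

\title{Stable logarithmic maps in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a proper Deligne--Mumford stack of stable logarithmic maps from semi-log canonical pairs of any dimension to any projective fine and saturated logarithmic scheme. It is finite over the stack of underlying stable maps. The proof is a reduction to the case of curves.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Stable logarithmic maps compactify the space of curves which meet a divisor with prescribed tangency. Following a proposal of Siebert, their moduli stack was constructed by Chen \cite{Chen}, Abramovich and Chen \cite{AC}, and Gross and Siebert \cite{GS}. The main theorem of \cite{AC} says that, when the target $Y$ is a projective generalized Deligne--Faltings pair, stable logarithmic maps with fixed numerical data form a logarithmic algebraic stack, representable and finite over Kontsevich's stack. The restriction on the target has since been removed. For every projective fine and saturated (fs) target, algebraicity is due to Wise \cite{Wise}, properness to Abramovich, Chen, Marcus and Wise \cite{ACMW}, and finiteness again to Wise \cite{Wise2}. What remains is the restriction on the source, which is a curve.

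Abramovich and Chen already ask, for a fixed source of any dimension, whether the logarithmic lifts of a morphism form an algebraic stack, and when it is proper \cite[Section 2]{AC}. For a fixed family of logarithmic schemes, representability is studied in \cite{Wise}, and uniqueness of lifts of a given type in \cite{Wise2}. A proper moduli space must also let the source degenerate. Without logarithmic structures this is understood: stable maps from semi-log canonical pairs have projective moduli, by Alexeev \cite{Alexeev} for surfaces and by Dervan and Ross \cite{DR} in general. With logarithmic structures, Ascher and Molcho \cite{AM} treat equivariant maps from broken toric varieties to a toric variety. The difficulty in general is that semi-log canonical varieties are not log smooth, and their moduli carry no counterpart of the canonical log structure on the moduli of curves.

In this note we show that the theorem nonetheless holds {\em in every dimension and for every projective fs target}. We impose the logarithmic conditions only in codimension one, where the source looks like a family of nodal curves. The resulting stack is proper, and finite over the stack of underlying stable maps (Theorem \ref{Th:main} and Corollary \ref{Cor:stable}). We also describe its minimal objects, treat sources with a given log structure which is singular in codimension two, and treat degenerating targets. Our condition along the double locus is \'etale local. Example \ref{Ex:glue} shows that algebraicity fails if one asks instead for a global log smooth structure on the source, even only in codimension one. We use characteristic zero in an essential way, and we do not construct a virtual fundamental class.

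As in \cite{AC}, the proof deduces the general case from a simpler one by working with functors on log schemes. There the target is simplified, and here the source. We sweep out the source by curves through finitely many base points. A log map is determined by its values at these points and by its differential, and these data move in a scheme of finite type. The theorem for curves then tells us when such data come from a log map.

Several ingredients are borrowed. Working with log structures away from codimension two is an idea from toric degenerations \cite{GS1,FFR}. The condition along the double locus is a version of predeformability \cite{Li}. The use of a section in Lemma \ref{Lem:Weil} follows an argument in \cite[Section 3]{AC}, and the monoid of Section \ref{sec:minimal} is modeled on those of \cite{Chen,AC,GS}.

Schemes are locally noetherian over $\CC$. Log structures are \'etale and fine, and fiber products are formed among fine log schemes \cite{KKato}. We write $\cM$ multiplicatively, its characteristic $\ocM$ additively, and $\alpha$ for the structure map. The target $Y$ is an fs log scheme whose underlying scheme $\uY$ is projective. Stalks are taken at geometric points.

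\section{Logarithmic maps in codimension one}\label{sec:maps}

\subsection{Stable maps of dimension $d$}\label{ss:stable}
An open subset of a flat family is {\em big} if its complement has codimension at least two in every fiber. A {\em prestable map of dimension $d\geq 1$} over a scheme $B$ consists of
\begin{enumerate}
\item a flat, locally projective morphism $X\to B$ whose geometric fibers are connected, reduced, $S_2$, of pure dimension $d$, and have at worst double normal crossings in codimension one;
\item closed subschemes $\Delta_1,\dots,\Delta_n\subset X$ which, on some big open subset $U$, are disjoint divisors, smooth over $B$ and contained in the smooth locus of $X/B$;
\item a morphism $f:X\to\uY$.
\end{enumerate}
We denote by $V\subset X$ the complement of $\bigcup\Delta_j$ in the smooth locus of $X/B$.

Fix a sufficiently ample $\cO_{\uY}(1)$. A map is {\em stable} if $(X,\sum\Delta_j)$ is semi-log canonical and $K_X+\sum\Delta_j+f^*\cO_{\uY}(1)$ is ample. Let $v$ be the volume of this divisor. Stable maps with given $d,n,v$ form a proper Deligne--Mumford stack $\uK_{d,n,v}(\uY)$ with projective coarse space. See \cite{Alexeev} and \cite[Theorem 5.6]{DR}, where the result is phrased in terms of the coarse space, and \cite[Chapter 8]{Kollar} for families of pairs. This fact is used only to pass from finiteness to properness. Whichever of the usual conventions is adopted over non-reduced bases, a family of stable maps is prestable in the sense above.

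\subsection{Three local models}\label{ss:models}
Let $T$ be a log scheme, and $W\to\uT$ a flat morphism of finite type with reduced fibers. Write $\cM_T|_W$ for the pulled back log structure. A {\em model} on $W$ is a log structure $\cN$ of one of the following types.
\begin{itemize}
\item[(S)] $\cN=\cM_T|_W$.
\item[(M)] $W$ is smooth over $\uT$, the equation $z=0$ defines a divisor smooth over $\uT$, and $\cN$ is freely generated over $\cM_T|_W$ by a lift of $z$.
\item[(N)] We are given $h\in\cO_T$, a smooth morphism $W\to\Spec\cO_T[x,y]/(xy-h)$, an integer $c\geq1$, and $b\in\cM_T$ with $\alpha(b)=h^c$. The structure $\cN$ is generated over $\cM_T|_W$ by symbols $\bx,\by$ with
\[\bx\by=b,\qquad \alpha(\bx)=x^c,\qquad\alpha(\by)=y^c.\]
\end{itemize}
Type (N) with $c=1$ is the usual log smooth node. Away from $z=0$, respectively $x=y=0$, every model is of type (S).

At a point of $x=y=0$ the fiber has two branches. We call the one on which $x$ is generically invertible the {\em $x$-branch}. A germ of $\cN$ at such a point has the form $a\epsilon\bx^k$ or $a\epsilon\by^k$, with $a\in\cM_T$, $\epsilon\in\cO_W^*$ and $k\geq0$. Its classes at the generic points of the two branches are $(\bar a,\bar a+k\bar b)$ or $(\bar a+k\bar b,\bar a)$, and $\bar b\neq0$. A fiberwise dense open subset of $W$ is schematically dense. It follows that in all three models a section of $\cN$ is determined by its restriction to such a subset. In particular the extensions in the next definition are unique.

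\begin{definition}\label{Def:logmap}
Fix a prestable map over $B$, and a log scheme $T$ with a morphism $\uT\to B$. A {\em rational lift} of $f$ over $T$ is a log morphism $\phi:(O,\cM_T|_O)\to Y$ lifting $f$, where $O\subset V_T$ is open and fiberwise dense, taken up to shrinking $O$.

It is {\em admissible} at a point $\xi\in X_T$ if, \'etale locally on $T$ and near $\xi$, it extends to a morphism $(W,\cN)\to Y$ for some model $\cN$. The model is to be of type (M) with divisor $\Delta_j$ if $\xi\in\Delta_j$, and of type (S) or (N) otherwise.

A {\em log map} is a rational lift which is admissible at every point that has codimension one in its fiber.
\end{definition}

Admissibility is an open condition on $U_T$. Log maps pull back along any morphism $T'\to T$, and glue in the strict \'etale topology.

\subsection{Values and slopes}\label{ss:slopes}
Suppose $\phi$ is defined at a point $p\in V_T$ over $t$. Generization maps of $\ocM_Y$ are surjective, so the image of $\ocM_{Y,f(p)}\to\ocM_{T,t}$ depends only on the irreducible component of $X_t$ through $p$. We call the elements of this image the {\em values} of $\phi$ on that component.

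Suppose $\phi$ has a model (N) at a point $\xi$ of $x=y=0$. For $m\in\cM^\gp_{Y,f(\xi)}$ write $\phi^\flat(m)=a\epsilon\bx^k$ with $a\in\cM_T^\gp$ and $k\in\ZZ$, and put $u_\xi(m)=ck$. This is the order of vanishing of $\phi^\flat(m)/a$ along the double locus on the $x$-branch. Thus the {\em slope} $u_\xi$ depends only on $\phi$ and the choice of a branch. For a model (S) we put $u_\xi=0$. Conversely, if $u_\xi=0$ then $\phi$ has a model (S) at $\xi$.

If $u_\xi\neq0$, let $c_\xi>0$ generate its image. Replacing $\bx,\by,b$ by their $(c_\xi/c)$-th powers, we get a model with $c=c_\xi$, which we call {\em primitive}. In a primitive model $\bar b$ lies in the group generated by the values of $\phi$. A primitive model remains primitive at nearby points of $x=y=0$.

\subsection{Contact orders}
As in \cite{AC,ACGM}, a {\em sector} is a connected component of the stack $\wedge Y$ of standard log points in $Y$. A geometric point $y\in Y$ and a homomorphism $u:P=\ocM_{Y,y}\to\NN$ determine a sector. Indeed, the standard log points with these data are parametrized by the subscheme of $\Spec k(y)[P]$ cut out by the monomials $p\neq0$ with $u(p)=0$, which is a cone and so is connected.

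A model (M) gives such a pair $(y,u)$ at each point of $\Delta_j$, and the resulting sector is locally constant along $\Delta_j$. This is clear if $T$ is saturated, and follows in general because saturation is finite and surjective. Given sectors $\bfc=(c^1,\dots,c^n)$, we say that $\phi$ has {\em contact orders} $\bfc$ if the sector is $c^j$ at every generic point of every fiber of $\Delta_j\cap U_T$. Let
\[\cL_\bfc(X/B)(T)=\{\text{log maps over $T$ lifting $f$, with contact orders }\bfc\}.\]

We can now state our theorem.

\begin{theorem}\label{Th:main}
Consider a prestable map of any dimension to $\uY$, over a scheme $B$ locally of finite type over $\CC$. For every $\bfc$, the functor $\cL_\bfc(X/B)$ is represented by a fine log scheme whose underlying scheme is finite over $B$.
\end{theorem}

For $\Gamma=(d,n,v,\bfc)$, let $\cK_\Gamma(Y)$ be the category, fibered over fine log schemes, of log maps with contact orders $\bfc$ whose underlying map is an object of $\uK_{d,n,v}(\uY)$.

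\begin{corollary}\label{Cor:stable}
The category $\cK_\Gamma(Y)$ is a proper Deligne--Mumford stack with a fine log structure. It is representable and finite over $\uK_{d,n,v}(\uY)$, and its coarse space is projective. Its restriction to fs log schemes is an fs log stack with the same properties.
\end{corollary}

\begin{proof}
Apply the theorem on an \'etale presentation of $\uK_{d,n,v}(\uY)$ and descend. The induced morphism of coarse spaces is finite. The restriction to fs log schemes is represented by the saturation, which is finite over $\cK_\Gamma(Y)$.
\end{proof}

\begin{remark}
Let $Y$ be a smooth variety with a smooth connected divisor $D$, so that sectors are integers $c^j\geq0$. If $T$ has trivial log structure then all slopes vanish. In this case a log map exists, and is unique, exactly when $f^*D=\sum c^j\Delta_j$ on a big open subset. So the proper stack $\cK_\Gamma(Y)$ contains the stack of stable maps with this tangency as an open substack.
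\end{remark}

\section{The case of curves}\label{sec:curves}

\subsection{The known theorem}\label{ss:canonical}
In this section $f:C\to\uY$ is a prestable map of dimension one over a scheme $S$ of finite type. Our statements are \'etale local on $S$, so we may assume that the markings are sections.

Let $C^\can\to S^\can$ be the canonical log curve \cite{FKato}. Recall that coordinates $x,y$ at a node, with $xy=h$ a function on the base, determine a section $\ell$ of the canonical log structure of the base with $\alpha(\ell)=h$, and lifts $\tilde x,\tilde y$ of $x,y$ with $\tilde x\tilde y=\ell$. Up to exchanging the branches, any other such coordinates satisfy
\begin{equation}\label{eq:coords}
x'=\lambda x,\qquad y'=\mu y,\qquad \ell'=\gamma\ell,
\end{equation}
where $\lambda,\mu$ are units and $\gamma=\lambda\mu$ is a function on the base. All this is compatible with base change.

\begin{theorem}[\cite{Wise,ACMW,Wise2}]\label{Th:known}
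The functor sending a fine log scheme $T\to S^\can$ to the set of lifts $C^\can\times_{S^\can}T\to Y$ of $f$ with contact orders $\bfc$ is represented by a fine log scheme $K$, finite over $S$.
\end{theorem}

We explain how this form follows from the references. Additional markings of contact order zero do not change the functor, so we may assume that $f$ is stable. By \cite[Theorem 1.1]{Wise}, which we use only for log curves, $K$ is a fine log algebraic space, locally of finite type over $S$. Its saturation is the base change to $S$ of the usual stack of stable log maps. This is proper over $S$ by \cite[Theorem 1.1.1]{ACMW} and finite by \cite[Corollary 1.2]{Wise2}. The saturation is finite and surjective over $K$. Hence $K\to S$ is quasi-finite, separated and universally closed, and therefore finite.

In Definition \ref{Def:logmap} the base is not required to map to $S^\can$. We show that this changes the log structure of $K$ but not its underlying scheme.

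\begin{lemma}\label{Lem:b}
Let $(x,y,h,b)$ and $(x',y',h',b')$ be primitive models of a log map from $C$ over $T$, at a node $q$ of nonzero slope. With $\gamma$ as in \eqref{eq:coords} and $c=c_q$, we have $h'=\gamma h$ and $b'=\gamma^cb$.
\end{lemma}

\begin{proof}
The first equality is clear. Choose $m$ of slope $c$, and write $\phi^\flat(m)$ as $a\epsilon\bx$ in one model and as $a'\epsilon'\bx'$ in the other. Comparing these at the generic point of the $x$-branch shows that $a'/a$ is a unit, and that the function
\[r=(a'/a)(\epsilon'/\epsilon)\lambda^c\in\cO_{C_T,q}\]
equals $1$ there. On the other branch $\bx=by^{-c}$, and the comparison gives $r=\gamma^cb/b'$, which is thus a unit of $\cO_T$.

Work modulo a power of the maximal ideal of $\cO_{T,t}$, and expand $r=r_0+\sum_{i>0}(r_ix^i+r_{-i}y^i)$. On either branch the Laurent expansion of $r$ has constant term $r_0$. So $\gamma^cb/b'\equiv1$ modulo every power of the maximal ideal, and the lemma follows.
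\end{proof}

\begin{proposition}\label{Prop:curves}
The functor $\cL_\bfc(C/S)$ is represented by a fine log scheme $L$ with the same underlying scheme as $K$. At each point, $\ocM_L^\gp$ is generated by the values of the universal map, and $\ocM_K$ is generated by $\ocM_L$ and the classes of the sections $\ell_q$ attached to the nodes.
\end{proposition}

\begin{proof}
Let $\phi$ be a log map over $T$, and $\cM^\can$ the canonical log structure on $\uT$. Let $\cM^\phi\subset\cM^\can$ be generated locally by the $\ell_q^{c_q}$, for the nodes $q$ of nonzero slope. By Lemma \ref{Lem:b}, the rule $\ell_q^{c_q}\mapsto b_q$ defines a morphism $\cM^\phi\to\cM_T$. Put
\[T^+=\big(\uT,\ \cM_T\oplus_{\cM^\phi}\cM^\can\big).\]
A germ of $\cM_{T^+}$ is uniquely a germ of $\cM_T$ times a monomial $\prod\ell_q^{k_q}$, where $k_q<c_q$ at the nodes of nonzero slope. So $T^+$ is fine and $\cM_T\to\cM_{T^+}$ is injective. Sending $\bx,\by$ to $\tilde x^{c_q},\tilde y^{c_q}$ extends $\phi$ to the log curve over $T^+$. We obtain a morphism $T^+\to K$, functorial in $T$.

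Let $\psi$ be the universal lift over $K$. For a geometric point $l\in K$, let $P_l\subset\ocM_{K,l}$ be generated by the values of $\psi$ on the components of $C_l$, and by the $c_q\bar\ell_q$ for the nodes of nonzero slope. The values can be read along sections which meet all components of all nearby fibers. Hence the $P_l$ are the stalks of a subsheaf, generated near $l$ by $P_l$. Let $\cM_L\subset\cM_K$ be its preimage, and $L=(\uK,\cM_L)$.

At a node, each germ $\psi^\flat(m)$ is $a\epsilon\tilde x^k$ or $a\epsilon\tilde y^k$, where $\bar a$ is a value and $k=|u_q(m)|$. At the other points of the curve, too, the factor coming from $\cM_K$ lifts a value. Therefore $\psi$ descends to a log map over $L$, provided $\cM_L$ is fine.

Over a single point there is no issue of fineness. Thus $\psi_l$ descends to the log point $l_0$ with characteristic $P_l$, and the strict morphism $l\to K$ factors as $l\to l_0^+\to K$. The composite
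\[\ocM_{K,l}\to\ocM_{l_0^+}\to\ocM_{K,l}\]
is the identity. The first arrow is surjective, since its image contains the values and the $\bar\ell_q$. So $\ocM_{K,l}=\ocM_{l_0^+}$.

Now choose a chart $\ocM_{K,l}\to\cM_K$ near $l$, as we may in characteristic zero \cite[(2.10)]{KKato}, and let $\cM'$ be the log structure associated to its restriction to $P_l$. Then $\cM_K$ is a pushout of $\cM'$ of the form above. Hence $\cM'\to\cM_K$ is injective, and its image is $\cM_L$. This proves that $L$ is fine and that $K=L^+$.

Finally, for any $\phi$ the morphism $T^+\to K$ sends values to values and $c_q\bar\ell_q$ to $\bar b_q$. It therefore sends $\cM_L$ into $\cM_T$, and gives a morphism $T\to L$ inducing $\phi$. Any morphism $T\to L$ inducing $\phi$ gives back the same $T^+\to L^+=K$, and is determined by it because $\cM_T\to\cM_{T^+}$ is injective. The statements about generators follow from the construction and \ref{ss:slopes}.
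\end{proof}

\section{The case of arbitrary dimension}\label{sec:proof}

\subsection{The differential of a lift}
Let $\Omega_Y$ be the sheaf of logarithmic differentials, and $\cE=f^*\Omega_Y$. This coherent sheaf is generated locally by the elements $\dlog m$ with $m\in\cM_Y$. A lift $\phi:(W,\cM_T|_W)\to Y$ has a differential $d\phi:\cE\to\Omega_{W/T}$, with values in ordinary differentials. If $\phi^\flat(m)=a\epsilon$ with $a\in\cM_T$, then $d\phi(\dlog m)=d\epsilon/\epsilon$.

\begin{lemma}\label{Lem:diff}
Let $W\to\uT$ be smooth, and let $f:W\to\uY$ be a morphism.
\begin{enumerate}
\item Two lifts of $f$ are equal if they have the same differential, and agree along sections which meet every connected component of every geometric fiber.
\item A rational lift whose differential extends to $W$ extends to $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each ratio $\phi_1^\flat(m)/\phi_2^\flat(m)$ is killed by $\dlog$. In characteristic zero it therefore comes locally from $\cM_T^\gp$. Locally it suffices to test finitely many $m$. So the locus where the germs of $\phi_1$ and $\phi_2$ agree is open and closed in each geometric fiber, and it contains the sections.

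(2) Let $R$ be the strict henselization of $W$ at a point $p$ over $t$. Let $\fm\subset\cO_{T,t}$ be the maximal ideal, and $R'=R_{\fm R}$. For $m\in\cM_{Y,f(p)}$ we can write $\phi^\flat(m)=a\epsilon$ with $a\in\cM_{T,t}$ and $\epsilon\in R'^*$. By hypothesis $d\epsilon/\epsilon$ is regular on $\Spec R$.

We claim that $\epsilon\in R^*+\fm^kR'$ for every $k$. For $k=1$, a zero or pole of $\epsilon$ on the regular scheme $\Spec R/\fm R$ would be a pole of $d\epsilon/\epsilon$. Suppose $\epsilon=\epsilon_0(1+w)$ with $\epsilon_0\in R^*$ and $w\in\fm^kR'$. The class of $w$ in $\fm^k/\fm^{k+1}\otimes R'/\fm R'$ is a vector of rational functions with regular differentials. These functions have no poles, which proves the claim for $k+1$.

Write $\epsilon=r/s$ with $r,s\in R$ and $s\notin\fm R$. The maps $R/\fm^kR\to R'/\fm^kR'$ are injective by flatness, so $r\in sR+\fm^kR$ for every $k$. Krull's theorem gives $\epsilon\in R$, hence $\epsilon\in R^*$.

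Thus $\phi^\flat$ extends to the stalk at $p$, and so to a neighborhood. The extension agrees with $\phi$ near the generic point of the fiber. By semicontinuity of fiber dimension, the locus of agreement is fiberwise dense near $p$. The local extensions glue by uniqueness.
\end{proof}

The next lemma is standard; compare \cite[Proposition B.3]{AR}.

\begin{lemma}\label{Lem:closed}
Let $O$ be a fiberwise dense open subset of a flat projective family $X\to S$ with reduced fibers, and $Z\subset O$ a closed subscheme. The condition $Z_{S'}=O_{S'}$ on $S'\to S$ is represented by a closed subscheme of $S$. In particular, so is the vanishing of a homomorphism from a coherent sheaf to a vector bundle on $O$.
\end{lemma}

\begin{proof}
Locally on $S$ there is a section $F$ of an ample line bundle $\Lambda$ with $X_F\subset O$ fiberwise dense. By schematic density we may replace $O$ by $X_F$. Its coordinate ring is the union of the modules $\Gamma(X,\Lambda^k)$. For $k\gg0$ these are projective, and the transition maps are injective on fibers, hence split. So the coordinate ring is a projective $\cO_S$-module. The required ideal is generated by the values of all linear forms on the ideal of $Z$.
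\end{proof}

\begin{lemma}\label{Lem:Weil}
Let $T$ be a log scheme, and $G\subset\mathbb A^r_T$ an open subset containing the zero section, with the log structure $\cM_T|_G$. Let $Z\to G$ be a monomorphism of log schemes, finite on underlying schemes, such that $\ocM_G^\gp\to\ocM_Z^\gp$ is surjective on stalks. For $T'\to T$ the following are equivalent:
\begin{enumerate}
\item $Z_{T'}\to G_{T'}$ has a section over a fiberwise dense open subset;
\item $Z_{T'}\to G_{T'}$ is an isomorphism.
\end{enumerate}
This condition is represented by a strict closed subscheme of the fiber $Z_0$ of $Z$ over the zero section.
\end{lemma}

\begin{proof}
The hypotheses are stable under base change, so to prove that (1) implies (2) we take $T'=T$. Let $R$ be the strict henselization of $G$ at a point $g$ over $t$, and $R'$ its localization at the generic point of the closed fiber. The scheme $Z_R$ is a disjoint union of local schemes. The given section maps $\Spec R'$ into one of them, say $Z_1$ with closed point $z$. It induces
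\[\ocM_{T,t}=\ocM_{G,g}\to\ocM_{Z,z}\to\ocM_{T,t},\]
whose composite is the identity. The first arrow is surjective on groups, so both arrows are isomorphisms.

Thus $Z_1\to\Spec R$ is a strict finite monomorphism, that is, a strict closed immersion. Since $R\to R'$ is injective, $Z_1=\Spec R$. A monomorphism with a section is an isomorphism, and (2) follows.

If (2) holds then $T'\to T$ factors through the monomorphism $Z_0\to T$, so we may replace $T$ by $Z_0$. Now $Z\to G$ is strict at all points over the zero section. Strictness is open and $Z\to G$ is closed. Hence $Z\to G$ is a strict closed immersion over an open neighborhood $G'$ of the zero section. By the equivalence just proved, our condition says that this subscheme becomes all of $G'$. Apply Lemma \ref{Lem:closed} to $G'\subset\PP^r_T$.
\end{proof}

We now prove Theorem \ref{Th:main}. By descent we may work in an affine \'etale neighborhood of a closed point $o\in B$, which we shrink freely.

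\subsection{Sweeping out the source by curves}\label{ss:pencil}
Embed $X$ in a projective space over $B$, and choose linear forms $s_0,\dots,s_{d-1}$ which are general for $X_o$. Consider
\[\{(p,a)\in X\times\mathbb A^{d-1}\ :\ s_i(p)=a_is_0(p),\ 1\leq i\leq d-1\}\longrightarrow\mathbb A^{d-1}_B.\]
By Bertini's theorem the fiber over $(o,0)$ is a nodal curve contained in $U$ and transverse to the $\Delta_j$, and $s_0=0$ meets it transversely in points of $V$. The curve is connected because $X_o$, being connected and $S_2$, is connected in codimension one. Along this curve the equations form a regular sequence on $X_o$, so the family is flat there.

We may therefore assume that there is an open $G\subset\mathbb A^{d-1}_B$, containing the zero section, over which the family is a prestable map $C\to G$ of dimension one, marked by the preimages of the $\Delta_j$. We may also assume that $C$ maps into $U$, and that the base locus $s_0=\dots=s_{d-1}=0$ is a disjoint union of sections $\sigma_1,\dots,\sigma_e:B\to V$. Let $C^\circ\subset C$ be the smooth unmarked locus of $C/G$. We record three facts.
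\begin{itemize}
\item[(a)] The $\sigma_i$ define sections of $C^\circ\to G$. They form the ample divisor $s_0=0$, so they meet every irreducible component of every fiber.
\item[(b)] The morphism $C\to X$ is an open immersion away from these sections, and maps $C^\circ$ into $V$.
\item[(c)] For each $t\in B$, the curve over the generic point of $G_t$ contains the generic points of $X_t$, and all codimension one points of $X_t$ outside $V_t$. Its nodes and markings are codimension one points of $X_t$.
\end{itemize}
For (c), note that each component of $X_t$ contains a base point, at which the $s_i$ are coordinates. Also, a divisor missing the base locus maps finitely onto $\PP^{d-1}$.

\subsection{Bounding the differential}\label{ss:bound}
Let $I\subset\cO_X$ be the product of the Jacobian ideal $\operatorname{Fitt}_d\Omega_{X/B}$ and the ideals of the $\Delta_j$. Its zero set is $X\smallsetminus V$. For $k\gg0$ choose global generators $\theta_1,\dots,\theta_r$ of $I\cdot\mathcal{H}om(\Omega_{X/B},\cO_X(k))$. They define
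\[\theta:\Omega_{X/B}\to\cF:=\cO_X(k)^{\oplus r},\]
which over $V$ is the inclusion of a subbundle.

We claim that for a log map $\phi$ over $T$, the composite $\theta\circ d\phi$ extends to a homomorphism
\[\delta_\phi:\cE_T\to\cF_T\]
on all of $X_T$. The fibers are $S_2$, so it suffices to check this at points of codimension one in their fibers. In a model (S), $d\phi$ is regular. In a model (M), it is regular up to multiples of $dz/z$, and $I\subset(z)$. In a model (N), it is regular up to multiples of the form $\omega$ which equals $dx/x$ where $x\neq0$ and $-dy/y$ where $y\neq0$. There $I$ generates $(x,y)$, and
\[x\omega=dx,\qquad y\omega=-dy.\]
This proves the claim.

On $V_T$ the homomorphism $\delta_\phi$ has values in the subbundle $\theta(\Omega_{V_T/T})$, by schematic density. So $d\phi$ is regular there. By Lemma \ref{Lem:diff}(2), {\em every log map is defined on all of $V_T$}.

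Homomorphisms $\cE_T\to\cF_T$ are represented by an affine $B$-scheme $H$ of finite type \cite[7.7.8]{EGA}. Let $E$ be the scheme $B$ with the log structure $\bigoplus_i(f\sigma_i)^*\cM_Y$. It represents tuples of log lifts of the morphisms $f\sigma_i$. Put $A=E\times_BH$. A log map $\phi$ over $T$ thus gives a point
\[\big((\phi\sigma_i)_i,\ \delta_\phi\big)\in A(T).\]

\subsection{Representability}\label{ss:rep}
Let $L=\cL_\bfc(C/G)$, which is finite over $G$ by Proposition \ref{Prop:curves}. Let $\psi$ be its universal map, and $L_0$ its fiber over the zero section.

{\em Step 1: integrating along the curves.} Evaluation at the $\sigma_i$ gives $L\to E$, and hence a finite morphism $L\times_BH\to G_A=G\times_BA$. By (a) and Proposition \ref{Prop:curves} it is surjective on characteristic groups.

Pull back the universal homomorphism $\delta$ from $X_H$ to the curve $C^\circ$ over $L\times_BH$. We require that it take values in the pullback of the subbundle $\theta(\Omega_{V/B})$, and that the resulting composite $\cE\to\Omega_{V/B}\to\Omega_{C^\circ/G}$ equal $d\psi$. By Lemma \ref{Lem:closed} this defines a strict closed subscheme $Z\subset L\times_BH$. By (a) and Lemma \ref{Lem:diff}(1), $Z\to G_A$ is a monomorphism.

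Lemma \ref{Lem:Weil} now gives a strict closed subscheme $A_1\subset L_0\times_BH$. A $T$-point of $A_1$ is a point $((e_i),\delta)\in A(T)$ together with a log map $\psi\in L(G_T)$, necessarily unique, whose restrictions to the $\sigma_i$ are the $e_i$ and whose differential is induced by $\delta$. By (b) and (c), $\psi$ restricts to a rational lift $\phi$ of $f$ over $T$, defined on $O_T$ with $O=C^\circ\smallsetminus\bigcup\sigma_i$.

{\em Step 2: the transverse directions.} We impose two more conditions on $A_1$. The first is
\begin{equation}\label{eq:first}
\theta\circ d\phi=\delta\quad\text{on }O_T.
\end{equation}

For the second, let $q$ be a node of nonzero slope in the curve over a point $g\in G_T$. Let $(x,y,h_q,b_q)$ be a primitive model of $\psi$ over $G_T$ at $q$. The section $b_q$ is a unit times a section of $\cM_T$. Rescaling $x$ by a $c_q$-th root of that unit, we may assume that $b_q\in\cM_T$. By Lemma \ref{Lem:b}, two models so normalized have $h_q'=\gamma h_q$ with $c_q\dlog\gamma=0$. Hence $d\gamma=0$ in $\Omega_{G_T/T}$.

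It follows that the ideal
\[J_g=(\partial h_q/\partial a_i)_{q,i}\subset\cO_{G_T,g},\]
where $q$ runs over the nodes of nonzero slope, is independent of the choices. Since $h_q^{c_q}=\alpha(b_q)\in\cO_T$, the derivatives of $h_q$ vanish wherever $h_q$ is invertible, that is, wherever $q$ is smoothed. So the same functions generate $J_{g'}$ for all $g'$ near $g$. We get a coherent ideal $J\subset\cO_{G_T}$, whose formation commutes with base change in $T$. The second condition is
\begin{equation}\label{eq:second}
J=0.
\end{equation}
It says that each $h_q$ comes locally from $\cO_T$. By Lemma \ref{Lem:closed}, the two conditions define a strict closed subscheme $A_2\subset A_1$.

{\em Step 3: points of $A_2$ are log maps.} Consider a $T$-point of $A_2$. By \eqref{eq:first} and Lemma \ref{Lem:diff}(2), $\phi$ extends to $V_T$. By (c), any other point of codimension one in its fiber is a node or a marking of $C_T/G_T$, where $\psi$ has a model over $G_T$. A model of type (S) or (M) over $G_T$ is one over $T$. By \eqref{eq:second}, the same is true of a normalized model of type (N). So $\phi\in\cL_\bfc(X/B)(T)$.

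{\em Step 4: log maps are points of $A_2$.} Let $\phi\in\cL_\bfc(X/B)(T)$, and consider its point of $A(T)$ from \ref{ss:bound}. Composing $\phi$ with $C^\circ_T\to V_T$ gives a rational lift $\psi$ on $C_T/G_T$.

Let $\xi$ be a node or a marking over the generic point of a fiber $G_t$. By (c), $\phi$ has a model at $\xi$ over $T$. We claim that it is also a model over $G_T$. This is clear in types (S) and (M). In type (N), the projection from the double locus of $X_t$ to $G_t$ is \'etale at the generic point $\xi$, as the characteristic is zero. Hence
\[W\to\Spec\cO_{G_T}[x,y]/(xy-h),\]
a morphism of smooth schemes over $\Spec\cO_T[x,y]/(xy-h)$, is \'etale at $\xi$. This proves the claim.

Such models persist in a neighborhood, and $C_T\to G_T$ is proper. So $\psi$ is a log map with contact orders $\bfc$ over a fiberwise dense open subset $G'\subset G_T$, with all $h_q$ and $b_q$ coming from $T$. It gives a section of $Z_T$ over $G'$. By Lemma \ref{Lem:Weil} we obtain a $T$-point of $A_1$. Condition \eqref{eq:first} holds by construction. Condition \eqref{eq:second} holds on the schematically dense subset $G'$, hence everywhere.

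The data $(e_i)$, $\delta$ and $\psi$ of a point of $A_2$ are determined by $\phi$. So the last two constructions are mutually inverse, and
\begin{equation}\label{eq:embedding}
\cL_\bfc(X/B)=A_2\subset L_0\times_BH
\end{equation}
is a strict closed subscheme.

\subsection{Finiteness}
By \eqref{eq:embedding}, the underlying scheme of $A_2$ is affine and of finite type over $B$. It remains to check the valuative criterion of properness.

Let $R$ be a discrete valuation ring over $B$, with generic point $\zeta$, and let $\zeta\to A_2$ be a $B$-morphism. Give $\zeta$ the pulled back log structure, and let $(e_i),\delta,\psi,\phi$ be the corresponding data. The morphism to $L_0$ extends to $\Spec R$ on underlying schemes, as $L_0$ is finite. So we need only extend $\delta$ to $X_R$. The sheaf $\cF$ is locally free and the closed fiber is reduced, so it suffices to do this at each generic point $\eta$ of the closed fiber.

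The scheme $G_R$ is normal and $L\to G$ is finite. Hence the morphism of schemes underlying $G_\zeta\to L$ extends to $G_R$. Give $G_R$ the log structure pulled back from $L$, and let $\psi_R$ be the resulting log map. It pulls back to $\psi$ over $G_\zeta$.

By (a) and (c), $\eta$ lies in $C_R^\circ$, on a component of a fiber of $C_R\to G_R$ which meets some $\sigma_i$. By \ref{ss:slopes}, for each $m\in\cM_{Y,f(\eta)}$ we can write
\[\psi_R^\flat(m)=(\psi_R\sigma_i)^\flat(m')\cdot\epsilon.\]
Here $m'$ is a germ of $(f\sigma_i)^*\cM_Y$ at the closed point of $\Spec R$, and $\epsilon$ is a unit at $\eta$. Over $\zeta$ the first factor becomes $e_i^\flat(m')$, a section of $\cM_\zeta$. Therefore $d\phi(\dlog m)=d\epsilon/\epsilon$, which is regular at $\eta$. So $\delta=\theta\circ d\phi$ is regular at $\eta$. This completes the proof of Theorem \ref{Th:main}. \qed

\section{Minimal objects and their monoids}\label{sec:minimal}

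\subsection{Minimal log maps}
Call a log map over $T$ {\em minimal} if $T\to\cL_\bfc(X/B)$ is strict. Every log map is then pulled back from a unique minimal one with the same underlying base. By \eqref{eq:embedding}, a log map is minimal if and only if its restriction to the curve $s_1=\dots=s_{d-1}=0$ is minimal. There is also a description which involves no choice of curve.

\subsection{The monoid of a log map}
Let $\phi$ be a log map over $T$, where $\uT$ is a geometric point. For each irreducible component $v$ of $X_T$, let $P_v$ be the stalk of $f^{-1}\ocM_Y$ at a geometric generic point. It carries an action of the Galois group of the function field of $v$.

Let $q$ be a geometric generic point of a component of the double locus, with branches on the components $v'$ and $v''$. There are generization maps $\chi'_q:\ocM_{Y,f(q)}\to P_{v'}$ and $\chi''_q:\ocM_{Y,f(q)}\to P_{v''}$, well defined up to the Galois actions. We compute the slope $u_q$ on the first branch. Take one $q$ for each component, and form
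\[P=\bigoplus_vP_v\ \oplus\bigoplus_{u_q\neq0}\NN\, b_q.\]
Let $Q(\phi)$ be the image of $P$ in the quotient of $P^\gp$ by the relations which make the Galois actions trivial, and by
\begin{equation}\label{eq:edge}
\chi''_q(m)=\chi'_q(m)+\frac{u_q(m)}{c_q}\,b_q,\qquad m\in\ocM_{Y,f(q)}.
\end{equation}
The last term is omitted when $u_q=0$.

\begin{proposition}
The values of $\phi$ and its primitive models define a homomorphism $\kappa:Q(\phi)\to\ocM_T$. It is bijective exactly when $\phi$ is minimal.
\end{proposition}

\begin{proof}
The relations hold in $\ocM_T$ by \ref{ss:models}, so $\kappa$ exists. The monoid $Q=Q(\phi)$ depends only on $f$ and the slopes, and $\kappa$ is compatible with pullback. It thus suffices to show that $\kappa$ is bijective when $\phi$ is minimal.

A nonzero element of $P$ has nonzero image in $\ocM_T$. Hence $Q\times_{\ocM_T}\cM_T$ is a fine log structure with characteristic $Q$. Call the resulting log point $T_Q$. The Galois invariant maps $P_v\to Q$ lift $\phi$ to a rational lift $\phi_Q$ over $T_Q$.

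At a point of codimension one, take a model $\cN$ of $\phi$, primitive if it is of type (N). The same model over $T_Q$ is $\cN_Q=\ocN_Q\times_{\ocN}\cN$. So admissibility of $\phi_Q$ can be checked on characteristics. There it is automatic at smooth points, and is \eqref{eq:edge} at nodes.

The strict morphism $T\to\cL_\bfc(X/B)$ therefore factors through $T_Q$. This gives $\iota:\ocM_T\to Q$ with $\kappa\iota=\mathrm{id}$. Moreover $\iota\kappa$ is the canonical map of $\phi_Q$, which is the identity of $Q$.
\end{proof}

\section{The case of a logarithmic source}\label{sec:source}

\subsection{Lifts from a given log structure}
We return to the question of \cite[Section 2]{AC}, in which the log structure of the source is prescribed. Let $B$ be an fs log scheme of finite type, and consider a prestable map over $\uB$. Suppose the big open subset $U$ carries a log structure over $B$ which is locally a model: of type (S) on $V\cap U$, of type (M) along the $\Delta_j$, and of type (N) with $c=1$ elsewhere. Thus $U\to B$ is log smooth. Nothing is assumed on $X\smallsetminus U$, which may contain log singularities such as those of \cite{GS1,FFR}.

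\begin{proposition}\label{Prop:source}
Consider the functor sending $T\to B$ to the set of log morphisms from big open subsets of $U_T$ to $Y$, up to shrinking, which lift $f$ and have contact orders $\bfc$. It is represented by a fine log scheme, finite over $B$.
\end{proposition}

\begin{proof}
This is a subfunctor of $T_0=\cL_\bfc(X/\uB)\times_{\uB}B$. Choose $C\to G$ as in \ref{ss:pencil}, and pull back the log structures of $U$ and $B$. The curve over $(o,0)$ is transverse to the double locus and to the markings. So after shrinking $G$ and $B$, the family $C\to G$ is a log curve, classified by a morphism $G\to G^\can$.

Lifts from this log curve are represented by $K'=K\times_{G^\can}G$. The morphism $K'\to L\times_{\uG}G$ is finite. It is a monomorphism by \ref{ss:models}, and it is surjective on characteristics by Proposition \ref{Prop:curves}. Pull it back along the morphism $G_{T_0}\to L\times_{\uG}G$ given by \ref{ss:rep}, to get $Z'\to G_{T_0}$.

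A log map is defined on all of $V_T$. So by \ref{ss:pencil}(c), a $T$-point of $T_0$ lies in our subfunctor exactly when $Z'_T\to G_T$ has a section over a fiberwise dense open subset. By Lemma \ref{Lem:Weil} the subfunctor is a strict closed subscheme of $Z'_0$, which is finite over $B$.
\end{proof}

When $d=1$ and $B$ is an \'etale chart of Kontsevich's stack with its canonical log structure, the saturation of this scheme is a chart of the stack of \cite{AC}. One might hope to define the moduli problem in every dimension in the same way, by making a log smooth structure on a big open subset part of the data. The following example shows that this does not give an algebraic stack.

\begin{example}\label{Ex:glue}
Let $R=\CC[[s]]$, and let $D\to\Spec R$ be a regular elliptic fibration with irreducible nodal closed fiber $D_0$. Let $\Lambda$ be a line bundle with a trivialization of $\Lambda^2$, whose restriction to $D_0$ is $-1\in\operatorname{Pic}^0(D_0)=\mathbb G_m$. Then $\Lambda$ is nontrivial on the geometric generic fiber.

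Let $X_1$ be the projective completion of $\Lambda$, and $X_2=D\times\PP^1$. Glue them along their zero sections to get $X$, and mark $D\times\{\infty\}\subset X_2$. Write $y$ for the coordinate on $\PP^1$, and $x$ for an \'etale local fiber coordinate on $\Lambda$ compatible with the trivialization of $\Lambda^2$. Thus $x^2$ is globally defined.

Let $Y$ be $\PP^1$ with coordinate $z$ and the log structure of $z=0$. Give $T=\Spec R$ the log structure freely generated by a lift of $s$ and by an element $\ell$ with $\alpha(\ell)=0$. The formulas
\[\phi^\flat(z)=x^2\ \text{ on }X_1,\qquad\phi^\flat(z)=\ell^2y^{-2}\ \text{ on }X_2\]
define a log map with contact order $2$.

The double cover of $D_0$ defined by $\Lambda$ splits over the smooth locus. So modulo each power of $s$ we can choose $x$ globally over that locus, compatibly in the power. Setting $\tilde x\tilde y=\ell$, and using the canonical log structure of $D$ along the other double components, we get compatible log smooth structures on big open subsets, to which $\phi$ extends.

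There is no such structure on the geometric generic fiber. Its local coordinates $x',y'$, normalized so that their lifts have a fixed product in the log structure of the base, would give a rational section $x'\otimes y'$ of the product $\Lambda^{-1}$ of the two conormal bundles of $D$. Comparing $\phi^\flat(z)$ on the two branches shows that $(x'\otimes y')^2$ is a constant multiple of $(x\otimes y)^2$. The section would then have no zeros or poles, and $\Lambda$ would be trivial.

Hence the formal object we constructed is not effective, whereas formal objects of a logarithmic algebraic stack are.
\end{example}

\section{The case of a degenerating target}

\subsection{Log maps relative to a base}
Let $Y\to Y_0$ be a morphism of projective fs log schemes, with $Y_0$ connected. For instance, $Y_0$ may be a curve with a marked point, or the standard log point. A {\em stable log map to $Y/Y_0$} over $T$ is a stable log map $\phi$ to $Y$, together with a morphism $T\to Y_0$ such that $\phi$ is a morphism over $Y_0$. The contact orders $\bfc$ must then map to the zero sector of $Y_0$, and we assume this. Denote the resulting category by $\cK_\Gamma(Y/Y_0)$.

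The underlying maps contract each fiber to a point of $\uY_0$. By the rigidity lemma such maps form an open and closed substack $\uK_{d,n,v}(\uY/\uY_0)$ of $\uK_{d,n,v}(\uY)$, with a morphism to $\uY_0$.

\begin{proposition}
The category $\cK_\Gamma(Y/Y_0)$ is a Deligne--Mumford stack with a fine log structure, representable and finite over $\uK_{d,n,v}(\uY/\uY_0)$. In particular it is proper over $\uY_0$, and has projective coarse space.
\end{proposition}

\begin{proof}
Let $B$ be an \'etale chart of $\uK_{d,n,v}(\uY/\uY_0)$. Let $\cL$ be the scheme of log maps to $Y$ with contact orders $\bfc$, and $\cL'$ the scheme of log maps to $Y_0$ with contact orders zero. Both are finite over $B$ by Theorem \ref{Th:main}. There are two morphisms
\[\cL\times_{\uY_0}Y_0\rightrightarrows\cL'.\]
One composes $\phi$ with $Y\to Y_0$, and the other takes the composite $X_T\to T\to Y_0$. The restriction of $\cK_\Gamma(Y/Y_0)$ to $B$ is their equalizer. A finite limit of fine log schemes which are finite over $B$ is again finite over $B$, and the proposition follows by descent.
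\end{proof}

\end{document}
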